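\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Spin Gaps and Deconfined Vortices in Two-Dimensional Conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a translation invariant ground state of two-dimensional lattice electrons supports deconfined $hc/2e$ vortices if its spin susceptibility vanishes at long wavelength, at a mild rate, and its compressibility and conductivity are finite. Unless the number of electrons per unit cell is an even integer, no finite number of electrons and holes can reproduce such a vortex. This establishes, in terms of vortices, the proposed link between spin gap behavior and fractionalization. The proof covers every finite-range Hamiltonian conserving charge and $S^z$, and assumes no energy gap and no gauge theory. It applies to a doped bilayer, while an undoped bilayer can escape its conclusion.
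\end{abstract}
\maketitle

In the underdoped yttrium-barium superconductors the uniform spin susceptibility $\chi_0=\lim_{q\to0}\chi_s(q)$ begins to fall rapidly far above $T_c$ and extrapolates to zero. The resistivity in the same range shows little sign of superconducting fluctuations. Millis, Ioffe and Monien \cite{MIM} inferred from these two facts that spin and charge must be separated. They reached this conclusion by eliminating the models then available, which leaves open whether the two facts imply anything about a general electronic Hamiltonian.

The question can be made precise in terms of vortices. In a state of paired spinons the $hc/2e$ vortex of the superconductor survives as a distinct excitation, the vison, even though superconductivity is absent \cite{RCK}. Senthil and Fisher proposed the existence of this excitation as the test of spin-charge separation \cite{SF}. We show that zero temperature versions of the two facts imply that (i) a pair of $hc/2e$ vortices can be separated arbitrarily far at bounded energy, (ii) the string joining them becomes locally invisible, so that a single vortex is a well defined state, (iii) lattice translations fail to commute on this state, which therefore cannot be built from electrons and holes, and (iv) its Hamiltonian is bounded below. Point (iii) requires only that the filling not be an even integer.

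Earlier work falls into three groups. The first consists of theorems of Lieb-Schultz-Mattis type \cite{LSM,Oshikawa00,Hastings,BBDF}, which produce low-lying levels of a finite system at fractional filling. The closest to our hypotheses is Oshikawa's argument \cite{Oshikawa03} that a vanishing Drude weight implies levels at energy $O(1)$ in two dimensions. Low-lying levels say little about a system which is gapless in any case. The second group constructs flux excitations rigorously in the infinite plane \cite{KS,Drouot}, assuming a gap to all excitations. The third ties the filling to vison quantum numbers, to emergent symmetries or to the Drude weight within a postulated low energy description \cite{PV,ZV,ETS}; recent treatments of gapless phases are in \cite{recent}. To our knowledge no deconfined fractional excitation has been derived from response functions without a gap. This is the case that matters for the cuprates, which conduct.

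Our system is an array of cells $x\in\mathbb Z^2$, each with finitely many orbitals, so that a cell may describe one plane or a bilayer. Operators are norm limits of local polynomials in the electron operators, and $\tau_x$ denotes translation. We call an operator \emph{neutral} if it conserves the numbers of both up and down electrons. The Hamiltonian is $H=\sum_xh_x$, where $h_x=\tau_xh_0$ and $h_0$ is Hermitian, neutral and of finite support. Let $\omega$ be a pure, translation invariant ground state of the infinite system, with $\nu$ electrons per cell and no net magnetization. Its Hilbert space $\mathcal H$ carries an irreducible representation of the operators, a ground state vector $\Omega$, commuting translations $T_x$, and $H\ge0$ with $H\Omega=0$ \cite{BR}.

Locality enters through the Lieb-Robinson bound \cite{LR}. There is a velocity $v\ge1$ such that, for each neutral local $A$,
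\begin{equation}
\|A(t)-\Pi_\ell A(t)\|\le C_A\,e^{v|t|-\ell}. \label{LR}
\end{equation}
Here $\Pi_\ell$ is the normalized partial trace onto the disc $|x|\le\ell$. It preserves neutrality and Hermiticity and does not increase norms. Equation (\ref{LR}) makes all sums of commutators below converge absolutely.

Let $\rho_x$ be any real combination of the up and down densities in cell $x$. Its spectral measure $\mu\ge0$, supported on $E\ge0$, and its static susceptibility are defined by
\begin{equation}
\omega(\rho_x(t)\rho_0)-\omega(\rho_0)^2=\int e^{iq\cdot x-iEt}\mu(dq,dE),\qquad
\chi(q)\frac{d^2q}{(2\pi)^2}=2\int_E\frac{\mu(dq,dE)}{E}.
\end{equation}
Let $\bar\chi(\lambda)$ be the essential supremum of $\chi$ over $|q|<\lambda$, taken to be infinite if the last measure has no density there. For $p\in\mathbb R^2$ put
\begin{equation}
X_p=\sum_x(p\cdot x)\rho_x,\qquad J_p=i[h_0,X_p],\qquad c_p(t)=\omega\big(i[J_p(t),X_p]\big).
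\end{equation}
Thus $c_p(t)$ is the current at time $t$ after a field pulse along $p$. The conductivity, summed over the two axes and including any Drude peak, is the measure $\sigma$ defined by $c_{e_1}(t)+c_{e_2}(t)=\int e^{-iEt}\sigma(dE)$.

We use the labels $s$ for $\rho=S^z$ and $c$ for the electron number. The two hypotheses are
\begin{align}
&\int_0^{\lambda_0}\bar\chi_s(\lambda)\,\frac{d\lambda}{\lambda}<\infty,\tag{S}\\
&\bar\chi_c(\lambda_0)<\infty\quad\text{and}\quad\int\ln\Big(2+\frac1{|E|}\Big)\sigma_c(dE)<\infty,\tag{C}
\end{align}
for some $\lambda_0>0$. Condition (S) holds for a true spin gap, where $\chi_s=O(q^2)$. It also holds for a gap with nodes, where $\chi_s\sim|q|$, and even if $\chi_s$ vanishes only as $\ln^{-2}(1/|q|)$. Condition (C) allows any bounded conductivity, and also one diverging as $|E|^{-a}$ with $a<1$. Every fully gapped state satisfies both. The precise result is as follows.

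\medskip
\noindent\textbf{Theorem.} \emph{Assume} (S) \emph{and} (C), \emph{and fix any $\kappa>0$. There are a constant $E_*$ and neutral unitaries $U_R$, $R=1,2,\dots$, supported in $|x_2|\le2\kappa\min(x_1,R-x_1)$, with these properties.}

(i) \emph{The energy of $U_R\Omega$ is at most $E_*$ for every $R$.}

(ii) \emph{The limit $\alpha(A)=\lim_RU_R^\dagger AU_R$ exists and is an automorphism. The pure state $\psi=\omega\circ\alpha$ equals $\omega$ outside the wedge $|x_2|\le2\kappa x_1$. For every neutral local $A$, $\psi(\tau_xA)\to\omega(A)$ as $|x|\to\infty$, inside the wedge as well as outside.}

(iii) \emph{In the representation built on $\psi$, the two unit translations are implemented by unitaries obeying}
\begin{equation}
W_1W_2=e^{-i\pi\nu}\,W_2W_1. \label{main}
\end{equation}
\emph{If $\nu$ is not an even integer, this representation is inequivalent to that of $\omega$.}

(iv) \emph{In the same representation, time evolution is generated by a self-adjoint $H_v$ which is bounded below and commutes with $W_1$ and $W_2$.}
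\medskip

We first extract two consequences of the hypotheses. Throughout, $C$ denotes constants independent of $R$ and of the scales $s$, $\ell$, $r$ introduced below. For any of the densities define
\begin{equation}
F(x,t)=-\omega\big([[H,\rho_x](t),\rho_0]\big)=2\int E\cos(q\cdot x-Et)\,d\mu . \label{F}
\end{equation}
This function is positive definite, and $|F|\le Ce^{v|t|-|x|}$. The array $\Phi_{xy}=-\omega([[h_0,\rho_x](t),\rho_y])$ sums to zero over either index, by neutrality. Translation invariance then gives $\sum_xF(x,t)=0$ and
\begin{equation}
-\frac12\sum_x(p\cdot x)^2F(x,t)=\sum_{x,y}(p\cdot x)(p\cdot y)\Phi_{xy}=c_p(t). \label{moment}
\end{equation}
Hence $c_p(t)=\lim_{\epsilon\to0}\epsilon^{-2}\sum_x\cos(\epsilon p\cdot x)F(x,t)$ is positive definite in $t$, and $\sigma\ge0$.

The stiffness measured over a time $s$ is
\begin{equation}
D_p(s)=\frac1{4s^2}\int_{-s}^s\!\int_{-s}^sc_p(t-t')\,dt\,dt',\qquad
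D(s)=D_{e_1}+D_{e_2}=\int\Big(\frac{\sin Es}{Es}\Big)^2\sigma(dE). \label{D}
\end{equation}
Since $D_p$ is a nonnegative quadratic form in $p$, we have $D_p\le|p|^2D$.

A small susceptibility forces a small stiffness, because a mode of velocity $(D/\chi)^{1/2}$ cannot outrun $v$. (Causality is used to bound diffusion in \cite{HHM}.) To prove this, let $s\ge1$ and set
\[
\Psi(x)=\frac14\int_{-s}^s\!\int_{-s}^sF(x,t-t')\,dt\,dt'=2\int\cos(q\cdot x)\frac{\sin^2Es}{E}\,d\mu .
\]
Its Fourier transform satisfies $0\le\hat\Psi\le Cs^2$ everywhere and $\hat\Psi\le\bar\chi(\lambda)$ for $|q|<\lambda$. By (\ref{moment}), $s^2D(s)=-\frac12\sum_x|x|^2\Psi(x)$.

Let $\eta$ be a smooth function of compact support, equal to 1 on the unit disc, and put $a=4vs$. Inserting $\eta(x/a)$ in the last sum changes it by $O(1)$, because $|\Psi(x)|\le Cs^2e^{-|x|/2}$ for $|x|\ge a$. Summation by parts bounds the Fourier transform of $|x|^2\eta(x/a)$ by $Ca^4(1+a|q|)^{-8}$. In Parseval's formula the region $|q|<\lambda$ therefore contributes at most $Ca^2\bar\chi(\lambda)$, and the remainder at most $Cs^2a^2(a\lambda)^{-6}$. Taking $\lambda=s^{-1/2}$ gives
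\begin{equation}
D(s)\le C_0v^2\,\bar\chi(s^{-1/2})+C/s, \label{causal}
\end{equation}
where $C_0$ is a numerical constant.

Now put $s_m=2^{m/60}$. By (\ref{causal}) and (S), $\sum_mD^s(s_m)$ converges. So does $\sum_mD^c(s_m)$, by (C) and the inequality $\sum_{m\ge0}\min\{1,(Es_m)^{-2}\}\le C\ln(2+1/|E|)$. From here on $\rho_x$ is the number $n_x$ of \emph{up} electrons, which is half the electron number plus $S^z_x$. The parallelogram law gives $D^\uparrow+D^\downarrow=\frac12D^c+2D^s$, and likewise for $\mu$. Thus $n$ has a bounded susceptibility near $q=0$, and its stiffness obeys
\begin{equation}
\sum_mD(s_m)<\infty. \label{sum}
\end{equation}

The second consequence is that number fluctuations are small. The Fourier transform of $F(x,0)$ is $O(q^2)$, so the Schwarz inequality gives, for small $\lambda$,
\[
\mu(|q|<\lambda)^2\le\int_{|q|<\lambda}E\,d\mu\int_{|q|<\lambda}E^{-1}d\mu\le C\lambda^6 .
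\]
Since $\mu$ is finite, $\mu(|q|<\lambda)\le C\lambda^3$ for all $\lambda$. Write $Q(f)=\sum_xf(x)n_x$ and $\delta Q(f)=\sum_xf(x)(n_x-\nu/2)$. Suppose that $f$ is supported on $O(r^2)$ cells, is $O(r^{-1})$, and has second differences $O(r^{-3})$. Then $|\hat f(q)|\le Cr\min\{1,(r|q|)^{-2}\}$, and summing over dyadic shells in $q$ yields
\begin{equation}
\|\delta Q(f)\Omega\|^2=\int|\hat f|^2d\mu\le Cr^2\sum_{j\ge0}2^{-4j}(2^j/r)^3\le C/r. \label{var}
\end{equation}

For point (i) we need a local way of imposing a phase gradient $p$ at a cost of only $\frac12D_p(s)$ per cell. We replace $X_p$ by its average over the times $|t|\le s$. This is the filtering used in quasi-adiabatic continuation \cite{Hastings,BBDF,KS}, where a gap fixes the averaging time. Here the time will grow with the distance from the vortex core.

Let $u(t)=(s-|t|)^2/4s$ and $\phi(t)=1/2s$ for $|t|\le s$, both vanishing elsewhere, so that $u''=\phi-\delta$. Define
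\[
y_p=\int u(t)J_p(t)\,dt,\qquad k_p=i[H,y_p]=-\int u'(t)J_p(t)\,dt,\qquad G_p=X_p+\sum_x\tau_xk_p .
\]
Let $B$ be neutral with exponentially decaying tails. Stationarity of $\omega$ gives
\[
\frac{d}{dt}\,\omega([B(-t),X_p])=\sum_x\omega([B,\tau_xJ_p(t)]).
\]
To see this, restrict $X_p$ to a large square; the boundary terms vanish in the limit by (\ref{LR}). An integration by parts now shows that
\begin{equation}
\omega([B,G_p])=\int\phi(t')\,\omega([B(-t'),X_p])\,dt'. \label{avg}
\end{equation}
The left side is unchanged if $B$, or any neutral term of $B$, is translated. Up to translations of individual terms, $[G_p,h_0]$ equals
\[
[X_p,h_0]+[k_p,H]=iJ_p+i\int u''(t)J_p(t)\,dt=i\int\phi(t)J_p(t)\,dt .
\]
Substituting this for $B$ in (\ref{avg}) gives $-\omega([G_p,[G_p,h_0]])=D_p(s)$.

We make these operators strictly local by replacing $y_p$ with $\Pi_\ell y_p$, where $\ell=s^2$, while keeping $k_p=i[H,y_p]$. The discarded part is a sum over $j\ge0$ of terms of radius $\ell+j+1$ and norm at most $C|p|s^2e^{vs-\ell-j}$. The double commutator grows only polynomially with the radii. For large $s$ the truncated operators, which we use from now on, therefore obey
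\begin{equation}
-\omega([G_p,[G_p,h_0]])=D_p(s)+O(e^{-s}|p|^2). \label{cost}
\end{equation}
Both $y_p$ and $k_p$ are linear in $p$, neutral, Hermitian and of radius at most $2\ell$, and
\begin{equation}
\|y_p\|\le C\ell|p|,\qquad\|k_p\|\le C\ell^3|p|,\qquad\|[H,k_p]\|\le C\ell^5|p|. \label{norms}
\end{equation}

To build the vortex pair, take a smooth step $\zeta$ equal to 0 below $-1$ and to 1 above $1$, and set
\[
\theta(x)=2\pi\,\zeta\!\left(\frac{x_2}{\kappa x_1(1-x_1/R)}\right)\quad(0<x_1<R),\qquad\theta(x)=0\quad\text{otherwise}.
\]
The function $e^{i\theta}$ is smooth except at the cores $(0,0)$ and $(R,0)$, around which it winds $+1$ and $-1$ times. We apply this phase to the up electrons only. A singlet pair then winds once, which is the meaning of an $hc/2e$ vortex. Let $p(x)=-ie^{-i\theta}\nabla e^{i\theta}$ and $d(x)=\min(x_1,R-x_1)$. The field $p$ vanishes outside the lens $|x_2|\le\kappa d(x)$, and $|\nabla^jp|\le C_jd^{-1-j}$ uniformly in $R$.

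Divide the plane between the cores into blocks $B_m=\{x:2^m\le d(x)<2^{m+1}\}$. In block $m$ we write $r=2^m$ and use $s=s_m$, so that $\ell=r^{1/30}$. Let $p_m(x)=p(x)$ if $r+4\ell\le d(x)\le2r-4\ell$, and $p_m(x)=0$ otherwise. Define
\begin{equation}
K_m=\sum_x\tau_xk_{p_m(x)},\qquad K=\sum_{m\ge m_0}K_m,\qquad U_R=e^{iK}e^{iQ(\theta)} .
\end{equation}
Here $m_0$ is large and independent of $R$. Each $K_m$ is supported inside its own block with a margin $2\ell$. The $K_m$ therefore commute, and $U_R$ has the support stated in the theorem.

Let $E_+=\sum_z\omega(U_R^\dagger h_zU_R-h_z)$ be the energy of the pair. Let $E_-$ be the same quantity with $\theta$ and $K$ reversed in sign. Both are nonnegative, so as in \cite{AL} it suffices to bound their sum. Outside the blocks with $m\ge m_0$ only a bounded number of cells contribute, and in block $m$ only $O(r^2)$ do.

Consider a cell $z\in B_m$. Within a distance $O(\ell)$ of $z$, the function $e^{i\theta}$ has a smooth real phase $\tilde\theta$. On neutral operators supported there define $\mathcal Q=-i[Q(\tilde\theta),\cdot\,]$ and $\mathcal K=-i[K,\cdot\,]$. A constant in $\tilde\theta$ drops out, so
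\begin{equation}
\|\mathcal QA\|\le C\ell^3r^{-1}\|A\|,\qquad\|\mathcal KA\|\le C\ell^5r^{-1}\|A\|. \label{small}
\end{equation}
Each application enlarges the support by at most $O(\ell)$. Expand first the conjugation by $e^{iK}$ and then that by $e^{iQ(\theta)}$. Both preserve norms, so Taylor's formula gives
\begin{equation}
U_R^\dagger h_zU_R-h_z=(\mathcal Q+\mathcal K)h_z+\tfrac12[\mathcal Q,\mathcal K]h_z+\tfrac12(\mathcal Q+\mathcal K)^2h_z+O(\ell^{15}r^{-3}). \label{taylor}
\end{equation}

The first term cancels between $E_+$ and $E_-$. The second equals $-\frac i2[\mathcal QK,h_z]$, where $\mathcal Q$ acts on $K$ term by term. Since $\mathcal QK$ is a local operator independent of $z$, the sum over $z$ is proportional to $\omega([\mathcal QK,H])=0$.

In the third term, the $O(r\ell)$ cells within $20\ell$ of an edge of the block contribute $O(\ell^{11}/r)$ in total. For the other cells we replace $p(x)$ by $p(z)$ and $\tilde\theta$ by its linear approximation at $z$. This turns $\mathcal Q+\mathcal K$ into $-i[G_{p(z)},\cdot\,]$ with an error $O(\ell^6r^{-2})$, and so changes the sum over the block by another $O(\ell^{11}/r)$. We may then use (\ref{cost}).

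The errors in block $m$ add up to $O(\ell^{15}/r+e^{-s})=O(2^{-m/2}+e^{-s_m})$, which is summable. Since $\sum_{z\in B_m}|p(z)|^2\le C$, we obtain
\begin{equation}
E_++E_-=\sum_{m\ge m_0}\sum_{z\in B_m}D_{p(z)}(s_m)+O(1)\le C+C\!\!\sum_{m\le\log_2R}\!\!D(s_m). \label{energy}
\end{equation}
Together with (\ref{sum}) this proves (i).

Equation (\ref{energy}) itself used neither hypothesis. With (\ref{causal}) it shows in general that
\[
\limsup_{R\to\infty}\frac{E_+}{\ln R}\le C_\kappa\big[\sigma_c(\{0\})+v^2\bar\chi_s(0^+)\big].
\]
The logarithmic attraction between $hc/2e$ vortices is thus bounded by the charge Drude weight and the uniform spin susceptibility. Conversely, if the up electrons have a positive definite Drude weight, as in a Fermi liquid or a superconductor, the equality in (\ref{energy}) shows that $E_++E_-$ does grow as $\ln R$.

Point (ii) follows from the block structure. A local operator meets only finitely many blocks. For large $R$ each of these consists of two distant strips, and only the strip near the origin acts on the operator. There $\theta$ and $p$ converge to their values at $R=\infty$, to which all symbols refer from now on. Hence $\alpha=\gamma\circ\beta$, where
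\[
\gamma(A)=e^{-iQ(\theta)}Ae^{iQ(\theta)},\qquad\beta(A)=\lim_MP_M^\dagger AP_M,\qquad P_M=\prod_{m_0\le m\le M}e^{iK_m}.
\]
Each map is conjugation by an infinite product of neutral unitaries with disjoint finite supports. Each is therefore an automorphism, and $\psi$ is pure. Both maps are the identity outside the wedge. For neutral local $A$, (\ref{small}) gives $\|\alpha(\tau_xA)-\tau_xA\|=O(|x|^{-5/6})$. This proves (ii). The representation built on $\psi$ is $A\mapsto\alpha(A)$, acting on $\mathcal H$ with the vector $\Omega$.

Behind point (iii) is the Magnus phase of a vortex \cite{HW}, which on a lattice is known to make translations act projectively \cite{Balents}. We must show that the translations exist in the infinite gapless system and that the dressing leaves the phase unchanged. We use an elementary criterion. Let $z_m$ be commuting neutral local unitaries whose supports recede to infinity, with $\sum_m\|(z_m-1)\Omega\|<\infty$. Then $\prod_mz_m$ converges strongly to a unitary. Indeed, for local $A$ and large $m$ we have $\|(z_m-1)A\Omega\|\le\|A\|\,\|(z_m-1)\Omega\|$, and the same holds for the adjoints.

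Consider first the undressed vortex $\gamma$. For $j=1,2$ let $f_j(x)\in(-\pi,\pi]$ equal $\theta(x-e_j)-\theta(x)$ modulo $2\pi$. Far from the core, $f_j(x)=-\int_0^1e_j\cdot p(x-te_j)\,dt$. With $\eta_M(x)=\eta(x/2^M)$, the function $(\eta_{M+1}-\eta_M)f_j$ satisfies the conditions of (\ref{var}) with $r=2^M$. By the criterion,
\[
V_j=\lim_{M\to\infty}e^{i\delta Q(\eta_Mf_j)}\,T_{e_j}
\]
exists and is unitary. Because $n_x$ is an integer, $V_j\gamma(A)V_j^\dagger=\gamma(\tau_{e_j}A)$.

The densities commute with one another, as do the $T_x$. It follows that $V_1V_2V_1^\dagger V_2^\dagger=\lim_Me^{i\delta Q(g_M)}$, where $g_M$ is obtained from
\[
g(x)=f_1(x)+f_2(x-e_1)-f_1(x-e_2)-f_2(x)
\]
by replacing $f_j$ with $\eta_Mf_j$. Now $g$ is the counterclockwise circulation of the phase around a plaquette. It takes values in $2\pi\mathbb Z$, vanishes far from the core, and sums to $2\pi$. Thus $e^{iQ(g)}=1$ and $e^{i\delta Q(g)}=e^{-i\pi\nu}$. The difference $g_M-g$ is supported at distances of order $2^M$ and also satisfies the conditions of (\ref{var}), so $e^{i\delta Q(g_M-g)}\to1$ strongly. Hence
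\begin{equation}
V_1V_2=e^{-i\pi\nu}V_2V_1. \label{bare}
\end{equation}

To include the dressing, fix $j$ and put
\[
z_m=e^{-iK_m}e^{i\tau_{e_j}K_m},\qquad L=\tau_{e_j}K_m-K_m=\sum_x\tau_xk_{b(x)},\qquad b(x)=p_m(x-e_j)-p_m(x).
\]
The coefficient $b$ is $O(r^{-2})$ on $O(r^2)$ cells and $O(r^{-1})$ on $O(r)$ cells. Thus $\sum|b|\le C$ and $\sum|b|^2\le C/r$. Equations (\ref{norms}) and (\ref{small}) give
\[
\|\gamma(z_m)-e^{iL}\|\le\tfrac12\|[K_m,L]\|+\|\gamma(L)-L\|\le C\ell^8/r .
\]

We have assumed nothing about the decay of correlations of $k_p$, but $L$ is a time derivative: $L=i[H,Y]$ with $Y=\sum_x\tau_xy_{b(x)}$. Its fluctuations are therefore controlled by commutators. Using $L\Omega=iHY\Omega$, the Schwarz inequality and (\ref{norms}),
\begin{align*}
\|L\Omega\|^4&\le\langle Y\Omega,HY\Omega\rangle\,\langle L\Omega,HL\Omega\rangle\\
&=\tfrac14\,\omega([Y,[H,Y]])\;\omega([L,[H,L]])\le C\,\frac{\ell^6}{r}\,\frac{\ell^{10}}{r}.
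\end{align*}
So $\|(\gamma(z_m)-1)\Omega\|\le C(\ell^4r^{-1/2}+\ell^8r^{-1})$, which is summable over $m$. The $z_m$ lie in different blocks, and the criterion shows that
\[
W_j=\lim_M\Big[\prod_{m\le M}\gamma(z_m)\Big]V_j=\lim_M\gamma(P_M)^\dagger\,V_j\,\gamma(P_M)
\]
exists and is unitary.

The second form shows that $W_j\alpha(A)W_j^\dagger=\alpha(\tau_{e_j}A)$. It also shows that $W_1$ and $W_2$ inherit (\ref{bare}), since for each $M$ both $V_j$ are conjugated by the same unitary. This is (\ref{main}). In an irreducible representation the unitaries implementing translations are unique up to phases, and in that of $\omega$ they commute. The two representations are therefore inequivalent when $e^{i\pi\nu}\ne1$, which proves (iii). Since $\mathcal H$ contains every state made by adding finitely many electrons and holes to $\Omega$, and every normalizable superposition of such states, $\psi$ is none of these.

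For point (iv) we adapt a standard argument of algebraic field theory \cite{Borchers}. Put $\xi_R=U_R\Omega$. By (i), $\|(e^{-iHt}-1)\xi_R\|^2\le2|t|E_*$. The state $\psi$ therefore differs from its time translate by at most $(8|t|E_*)^{1/2}$ in norm. Pure states at distance less than 2 have unitarily equivalent representations. Time evolution is thus implemented in the representation $\alpha$ by a continuous projective one-parameter group. By Bargmann's theorem \cite{Bargmann} the phases may be chosen so that this group is $e^{iH_vt}$ with $H_v$ self-adjoint.

Choose $E_0>0$ so that the spectral projection $P$ of $H_v$ onto $[-E_0,E_0]$ satisfies $\|(1-P)\Omega\|\le1/8$. Suppose that $-\Lambda$ is in the spectrum of $H_v$, with $\Lambda>4E_0$. Take a unit vector $\xi$ whose spectral support is within $E_0$ of $-\Lambda$. By Kadison's transitivity theorem there is a unitary $A$ in the operator algebra with $\alpha(A)\Omega=\xi$. Let $A'=\int w(t)A(t)\,dt$, where $\int w(t)e^{iEt}dt$ equals 1 for $|E+\Lambda|\le2E_0$, vanishes for $|E+\Lambda|\ge4E_0$ and is linear in between. This kernel has $\int|w|\le3$.

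Then $\langle\xi,\alpha(A')P\Omega\rangle=\langle\xi,\alpha(A)P\Omega\rangle$, so that $\|\alpha(A')\Omega\|\ge\frac78-\frac38=\frac12$. In the ground state representation, on the other hand, $A'$ annihilates every vector of energy below $\Lambda-4E_0$. Therefore
\[
\tfrac14\le\psi(A'^\dagger A')=\lim_R\|A'\xi_R\|^2\le\frac{9E_*}{\Lambda-4E_0},
\]
and $H_v$ is bounded below. Finally, $W_jH_vW_j^\dagger$ generates the same dynamics as $H_v$, so by irreducibility the two differ by a constant. Their spectra have the same lower edge, so the constant is zero. This completes the proof.

The same construction with $\theta$ replaced by $N\theta$ gives the phase $e^{-i\pi N\nu}$. If $\nu/2$ has denominator $N_0$ in lowest terms, there are consequently at least $N_0$ inequivalent sectors of finite energy, counting that of $\omega$. By (\ref{main}) and (iv), the single vortex spectrum is at least $N_0$-fold degenerate. If $\nu$ is irrational there are infinitely many sectors.

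The hypotheses can be met by a gapless conductor at odd filling. Following the idea of \cite{LBKS}, place orbitals on the vertices and bonds of a square lattice and penalize single occupancy. Impose by a further penalty that twice the number of pairs on each vertex, plus the number on its four bonds, equals 3. Flipping the bonds of a plaquette and readjusting its corners conserves charge. These terms define a gapped toric code with $\nu=3$. Adding a decoupled half-filled Dirac band gives $\nu=5$, susceptibilities proportional to $|q|$, and a finite nonzero conductivity at low frequency. This example shows only that the hypotheses are consistent; the theorem needs no such decomposition.

We can now compare one plane with two. At hole concentration $\delta$ a single plane has $\nu=1-\delta$, and the phase in (\ref{main}) is $-e^{i\pi\delta}$. It is nontrivial even without doping. A bilayer has $\nu=2-2\delta$ and the phase $e^{2\pi i\delta}$, whatever the interplane exchange and hopping. At $\delta=0$ the exception in (iii) is real. A Mott insulator of decoupled rung singlets satisfies (S) and (C), and its states of finite energy have a finite mean number of excited cells, so they all belong to the sector of $\omega$. The undoped bilayer can therefore have a spin gap without fractionalization. This is in keeping with the special role given to bilayers in \cite{MIM}, although it shows that some condition on the filling is necessary. For every $0<\delta<1$ the exception disappears.

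The result has definite limits. It concerns clean ground states and gives no estimate of the spin gap temperature. It does not cover a clean metal with a Drude peak, even one which is not a superconductor. It establishes the vortex side of spin-charge separation: we have not constructed the neutral spin-$1/2$ fermion proposed in \cite{MIM}, nor determined fusion rules or statistics for the vortices.

In summary, a pure unpolarized ground state with finite compressibility, a spin susceptibility vanishing as in (S), and a filling other than an even integer has only three options. It may break translation symmetry. It may conduct perfectly or almost perfectly, in the sense that $\int\ln(2+1/|E|)\,\sigma_c(dE)$ diverges. Otherwise it has deconfined $hc/2e$ vortices which cannot be made of electrons and holes.

\end{document}
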